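\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Total acyclicity over coherent and noetherian rings]{Totally acyclic complexes over coherent and one sided noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare three conditions on a ring: (I) acyclic complexes of injective left modules are totally acyclic; (F) acyclic complexes of flat right modules are F-totally acyclic; (P) acyclic complexes of projective right modules are totally acyclic. Estrada, Fu and Iacob proved that (F) and (P) agree over left coherent rings that are right $n$-perfect, and that all three agree over commutative noetherian rings of finite Krull dimension. We show (Theorem 1) that all three agree over every two sided coherent ring. Then we construct (Theorem 2) a left noetherian ring that satisfies (P) but neither (F) nor (I). Its cardinality, $\aleph_\omega$, is the least possible. This answers a question of Wang, Li, Hu and Zhu in the negative. A second example (Theorem 3) satisfies (F) but not (I).

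In the last section we prove (Theorem 4) that these conditions, imposed on both sides, characterize the Iwanaga-Gorenstein rings within a class of noetherian rings that contains all artinian rings. Neither the Auslander condition nor a bound on a finitistic dimension is assumed.
\end{abstract}
\maketitle

\section{introduction}

Gorenstein projective, injective and flat modules are the cycles of totally acyclic complexes. They are easiest to recognize over rings where total acyclicity is automatic. This leads to three conditions on a ring $R$:

\smallskip\noindent
(I) Every acyclic complex of injective left $R$-modules is totally acyclic.\\
(F) Every acyclic complex of flat right $R$-modules is F-totally acyclic.\\
(P) Every acyclic complex of projective right $R$-modules is totally acyclic.
\smallskip

Building on work of Iyengar and Krause \cite{IK} and of Murfet and Salarian \cite{MS}, Estrada, Fu and Iacob proved that over a commutative noetherian ring of finite Krull dimension each of these conditions means that $R$ is Gorenstein. So do six companion conditions on complexes of Gorenstein modules \cite[Corollary 2]{EFI}. The bound on the Krull dimension has since been removed; see \cite{CK} and \cite[Theorem 19.5.25]{CFH}. In the noncommutative case, \cite[Theorem 4]{EFI} gives (F) $\Leftrightarrow$ (P) when $R$ is left coherent and right $n$-perfect. The latter means that flat right modules have projective dimension at most $n$.

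It is now known that (I) $\Rightarrow$ (F) $\Rightarrow$ (P) over any ring. Wang, Li, Hu and Zhu \cite{WLHZ} proved (F) $\Rightarrow$ (I) for left noetherian rings, and they asked whether (P) always implies (F). They noted that it does if Gorenstein projective modules are Gorenstein flat. That inclusion has recently been shown to fail, by C.~Zhang \cite{Z} over a commutative coherent ring and by X.~Zhang and Dai \cite{ZD} over a two sided noetherian ring. Our first result shows that the three conditions agree over all such rings nonetheless. A ring is \emph{right $\aleph_0$-coherent} if its finitely generated right ideals are countably presented.

\medskip\noindent
\textbf{Theorem 1.} Let $R$ be left coherent and right $\aleph_0$-coherent, for instance two sided coherent. The following are equivalent:\\
1. For each finitely presented left module $M$ there is an $n\ge1$ such that the injective envelope induces the zero map $\Tor_n^R(-,M)\to\Tor^R_n(-,E(M))$.\\
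2. $R$ satisfies (I).\\
3. $R$ satisfies (F).\\
4. $R$ satisfies (P).
\medskip

The six companion conditions can be added to this list (Proposition 1). Thus statements 2--10 of \cite[Corollary 2]{EFI} are equivalent over every coherent ring, commutative or not.

The hypothesis on right ideals cannot be dropped, and so the $n$-perfect hypothesis cannot simply be deleted from \cite[Theorem 4]{EFI}. This is our main result, and it settles the question from \cite{WLHZ}.

\medskip\noindent
\textbf{Theorem 2.} There is a left noetherian ring of cardinality $\aleph_\omega$ that satisfies (P) but neither (F) nor (I). No left coherent ring of smaller cardinality has this property.

\medskip\noindent
\textbf{Theorem 3.} There is a ring that satisfies (F) and (P) but not (I).
\medskip

Hence neither of the implications (I) $\Rightarrow$ (F) $\Rightarrow$ (P) can be reversed. The examples in \cite{Z} and \cite{ZD} exhibit one totally acyclic complex that is not F-totally acyclic, whereas for Theorem 2 we must control all acyclic complexes of projectives. As in those papers, we use a flat module whose Ext groups into free modules all vanish. We combine it with an endomorphism that eventually turns each nonzero element of a domain into a unit. This confines the failure of total acyclicity to a localization that free modules do not detect.

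Finally we return to the Gorenstein property. A two sided noetherian ring is \emph{Iwanaga-Gorenstein} if its left and right self injective dimensions are finite. By \cite[Theorem 7]{EFI}, this is equivalent to (I) for both $R$ and $R^{op}$, provided that $R$ satisfies the Auslander condition and has finite finitistic flat dimension. In \cite[Theorem 1.4]{WLHZ} these hypotheses are weakened to a common bound on the flat dimensions of the terms of the minimal injective resolution of $R$. For the following rings no such bound needs to be assumed.

\medskip\noindent
\textbf{Theorem 4.} Let $R$ be a two sided noetherian ring with a nilpotent ideal $N$ such that $R/N$ has finite global dimension, for instance a two sided artinian ring. Then $R$ satisfies (I) if and only if $\operatorname{inj.dim}R_R<\infty$. In particular, $R$ is Iwanaga-Gorenstein if and only if $R$ and $R^{op}$ satisfy (I).
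\medskip

We do not decide whether (F) implies (I) over right coherent rings, nor whether the Auslander condition can be removed from \cite[Theorem 7]{EFI} in general.

\section{preliminaries}

Rings are associative and have a unit. We write $X^*=\Hom_R(X,R)$, and $X^{(\kappa)}$, $X^\kappa$ for the sum and the product of $\kappa$ copies of $X$. The derived category of left modules is $\mathbf D(R)$. A \emph{perfect} complex is a bounded complex of finitely generated projective modules.

An acyclic complex of projective (injective) modules is \emph{totally acyclic} if it stays acyclic under $\Hom(-,Q)$ for all projective $Q$ (under $\Hom(E,-)$ for all injective $E$). An acyclic complex of flat modules is \emph{F-totally acyclic} if it stays acyclic under $-\otimes E$ for all injective $E$. The cycles of these complexes form the classes $\mathcal{GP}$, $\mathcal{GI}$ and $\mathcal{GF}$.

For a class $\mathcal A$ of modules, $\widetilde{\mathcal A}$ consists of the acyclic complexes with cycles in $\mathcal A$. Orthogonal classes are taken with respect to $\Ext^1$. For $\mathcal A=\mathcal{GP}$ or $\mathcal{GF}$, a complex with terms in $\mathcal A$ is \emph{dg-$\mathcal A$} if its maps to complexes in $\widetilde{\mathcal A^\perp}$ are null-homotopic. The dg-$\mathcal{GI}$ complexes are defined dually.

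We use three known facts.

\medskip\noindent
\textbf{Fact 1.} Over any ring, (I) $\Rightarrow$ (F) $\Rightarrow$ (P), and it suffices to check (F) on acyclic complexes of projective modules. See \cite[Claims 2.2 and 2.3]{CK}, \cite[Remark 2.5]{ET} and \cite[Lemma 2.1 and Proposition 2.4]{WLHZ}. The second implication rests on \cite[Theorem 4.4]{SS}.

\medskip\noindent
\textbf{Fact 2.} (Neeman \cite[Propositions 7.12 and 7.14]{N}, extending J\o rgensen \cite{Jo}.) If $R$ is left coherent, then the homotopy category of projective right modules is compactly generated. Its compact objects are the duals of the right bounded complexes of finitely generated projective left modules with bounded homology.

We use this as follows. Suppose that $\Hom_R(G^*,U)$ is acyclic whenever $G$ is a resolution of a finitely presented left module by finitely generated projectives. Then $\Hom_R(P,U)$ is acyclic for every complex $P$ of projective right modules.

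\medskip\noindent
\textbf{Fact 3.} Let $A\to A'$ be a ring homomorphism, and let $W$ be an $A$-module with $\Ext^i_A(A',W)=0$ for $i<n$. For every $A'$-module $X$, the change of rings spectral sequence gives $\Ext^i_A(X,W)=0$ for $i<n$, and
$\Ext^n_A(X,W)\cong\Hom_{A'}(X,\Ext^n_A(A',W))$.

\section{Totally acyclic complexes over coherent rings}

We first dispose of the companion conditions. Most of the next statement is known.

\begin{proposition}
Let $R$ be any ring. Let $\mathcal A$ be the class $\mathcal{GI}$ of left modules, or one of the classes $\mathcal{GF}$, $\mathcal{GP}$ of right modules. The following are equivalent:\\
1. $R$ satisfies {\rm(I)}, {\rm(F)} or {\rm(P)}, respectively.\\
2. Every acyclic complex with terms in $\mathcal A$ is in $\widetilde{\mathcal A}$.\\
3. Every complex with terms in $\mathcal A$ is dg-$\mathcal A$.
\end{proposition}

\begin{proof}
For $\mathcal{GI}$ and $\mathcal{GF}$ this is due to Estrada, Iacob and Zolt \cite{EIZ}. Let $\mathcal A=\mathcal{GP}$. Then 1 $\Leftrightarrow$ 2 is \cite[Proposition 3]{EFI}.

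2 $\Rightarrow$ 3. Let $X$ have terms in $\mathcal{GP}$, let $X'\to X$ be a dg-projective resolution with cone $Y$, and let $U\in\widetilde{\mathcal{GP}^\perp}$. By (2), $Y\in\widetilde{\mathcal{GP}}$. For a cotorsion pair $(\mathcal B,\mathcal C)$, maps from $\widetilde{\mathcal B}$ to $\widetilde{\mathcal C}$ are null-homotopic \cite[Lemma 3.9]{G04}. Taking $\mathcal C=\mathcal{GP}^\perp$ shows that $\Hom(Y,U)$ is acyclic. So is $\Hom(X',U)$, and hence so is $\Hom(X,U)$.

3 $\Rightarrow$ 1. Let $Q\to I$ be an injective resolution of a projective module. Its cone is in $\widetilde{\mathcal{GP}^\perp}$. So for an acyclic complex $P$ of projectives, $\Hom(P,Q)$ is quasi-isomorphic to the acyclic complex $\Hom(P,I)$.
\end{proof}

The acyclic complex used in the next proof is of the kind considered in \cite{IK}.

\begin{lemma}\label{factor}
Let $R$ be left coherent. Let $X$ be a bounded complex of left modules such that $P\otimes_RX$ is acyclic for every acyclic complex $P$ of projective right modules. Then every morphism $M\to X$ in $\mathbf D(R)$, with $M$ a finitely presented module, factors through a perfect complex.
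\end{lemma}

\begin{proof}
Let $G$ be a resolution of $M$ by finitely generated free modules. The morphism is given by a cycle $f$ of $\Hom(G,X)$, and $\Hom(G,X)=G^*\otimes X$ because $X$ is bounded. Take a semifree resolution $T\to G^*$. Its cone is an acyclic complex of projectives, so $T\otimes X\to G^*\otimes X$ is a quasi-isomorphism. Now $T$ is a directed union of perfect subcomplexes. So for one of them, $T'$, there is a cycle $z$ of $T'\otimes X=\Hom((T')^*,X)$ whose image is homologous to $f$. This means that $f$ is homotopic to the composite $G=G^{**}\to (T')^*\xrightarrow{z}X$.
\end{proof}

\begin{proposition}\label{FI}
If $R$ is left coherent, then {\rm(F)} implies {\rm(I)}.
\end{proposition}

\begin{proof}
Let $J$ be an acyclic complex of injective left modules, and put $h(X)=H^*\Hom(X,J)$. This functor vanishes on bounded acyclic complexes, so it is defined on the bounded derived category. It also vanishes on perfect complexes. Let $\mathcal W$ be the class of modules $X$ with $h(X)=0$. It is the left orthogonal of the set of cycles of $J$, and it has the two out of three property for short exact sequences.

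By an argument of Gillespie \cite[Section 3]{G17}, which we recall, $\mathcal W$ is closed under direct limits. It suffices to treat systems $(X_\alpha)_{\alpha<\gamma}$ indexed by an ordinal. We use induction on $\gamma$, which we may assume is a limit. For $\beta\le\gamma$ let $T_\beta$ be the kernel of $\bigoplus_{\alpha<\beta}X_\alpha\to\varinjlim_{\alpha<\beta}X_\alpha$. These modules form a continuous chain. For $\beta<\gamma$ both $T_\beta$ and $T_{\beta+1}/T_\beta$ are in $\mathcal W$. Eklof's lemma gives $T_\gamma\in\mathcal W$, so $\varinjlim X_\alpha\in\mathcal W$.

Let $E$ be injective, and write $E=\varinjlim_{\lambda\in\Lambda}M_\lambda$ with each $M_\lambda$ finitely presented. By Lemma \ref{factor}, $M_\lambda\to E$ factors through a perfect complex $L$. The morphism $L\to E$ factors through some $M_{\lambda'}$ with $\lambda'\ge\lambda$. After increasing $\lambda'$, the composite $M_\lambda\to L\to M_{\lambda'}$ is the transition map. Hence $h$ sends this transition map to zero.

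Let $\Gamma\subseteq\Lambda$ be countable, directed and closed under $\lambda\mapsto\lambda'$. It has a cofinal sequence with $\lambda_{n+1}\ge\lambda_n'$. For $E_\Gamma=\varinjlim_\Gamma M_\lambda$ we have an exact sequence
\[0\to\bigoplus_nM_{\lambda_n}\xrightarrow{1-\mathrm{shift}}\bigoplus_nM_{\lambda_n}\to E_\Gamma\to0,\]
and $h(1-\mathrm{shift})$ is the identity. So $E_\Gamma\in\mathcal W$. Since $E$ is the direct limit of the modules $E_\Gamma$, we get $E\in\mathcal W$.
\end{proof}

For the next implication we reduce to countably generated complexes. The diagonal argument that handles these is known; see for instance \cite[Section 2.2]{ZD}.

\begin{proposition}\label{PF}
If $R$ is right $\aleph_0$-coherent, then {\rm(P)} implies {\rm(F)}.
\end{proposition}

\begin{proof}
Let $(P,d)$ be an acyclic complex of projective right modules, $E$ an injective left module, and $z\in P_0\otimes E$ a cycle. By Fact 1 it suffices to show that $z$ is a boundary. After adding a contractible complex we may assume that the terms of $P$ are free, and we fix bases.

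By the hypothesis on $R$, a map between countably generated free right modules has countably generated kernel. So any countable set of basis elements lies in a countable set that spans a subcomplex, and a further countable enlargement makes all cycles of this subcomplex boundaries. Repeating this $\omega$ times gives an acyclic subcomplex spanned by countably many basis elements, among them those that occur in $z$. We replace $P$ by this subcomplex. It is totally acyclic by (P).

Let $e_1,e_2,\ldots$ generate $P_1$. Define an $R$-linear map $\zeta:P_0^*\to E$ by $\zeta(f)=(f\otimes1)(z)$. If $fd=0$, then $f$ factors through $d:P_0\to P_{-1}$, so $\zeta(f)=0$.

We claim that there is an $n$ such that $\zeta(f)=0$ whenever $fd(e_i)=0$ for all $i\le n$. Otherwise choose a counterexample $f_n$ for each $n$. Then $(f_nd)_n$ is a map $P_1\to R^{(\omega)}$ that kills $d(P_2)$. So it equals $(g_nd)_n$ for some $(g_n):P_0\to R^{(\omega)}$. It follows that $\zeta(f_n)=\zeta(g_n)$, which is zero for large $n$. This contradiction proves the claim.

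Thus $\zeta$ factors through the image of the map $P_0^*\to R^n$, $f\mapsto(fd(e_i))_i$. As $E$ is injective, there are $y_i\in E$ with $\zeta(f)=\sum_ifd(e_i)y_i$ for all $f$. Letting $f$ run over the coordinate functions gives $z=\sum_id(e_i)\otimes y_i$.
\end{proof}

The same reduction, followed by \cite[Theorem B]{ZD}, allows $\aleph_0$ to be replaced here by $\aleph_m$ for any finite $m$. We will not need this.

\begin{theorem}\label{coherent}
Let $R$ be left coherent and right $\aleph_0$-coherent. The following are equivalent:\\
1. For each finitely presented left module $M$ there is an $n\ge1$ such that $\Tor_n^R(-,M)\to\Tor^R_n(-,E(M))$ is zero.\\
2. $R$ satisfies {\rm(I)}.\\
3. $R$ satisfies {\rm(F)}.\\
4. $R$ satisfies {\rm(P)}.\\
The equivalence of 1, 2 and 3 requires only left coherence.
\end{theorem}

\begin{proof}
2 $\Leftrightarrow$ 3 $\Leftrightarrow$ 4. Use Fact 1 and Propositions \ref{FI} and \ref{PF}.

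3 $\Rightarrow$ 1. By Lemma \ref{factor}, $M\to E(M)$ factors through a perfect complex $L$. Take $n\ge1$ with $L_n=0$.

1 $\Rightarrow$ 3. Let $P$ be an acyclic complex of flat right modules and let $E$ be injective. A class in $H_0(P\otimes E)$ comes from $H_0(P\otimes M)$ along some map $M\to E$ with $M$ finitely presented. This map factors through $E(M)$. For every $n\ge1$ we have $H_0(P\otimes-)\cong\Tor_n(\operatorname{Coker}(P_{1-n}\to P_{-n}),-)$, so the class is zero.
\end{proof}

\section{A quantum torus of infinite rank}

Zhang and Dai \cite{ZD} constructed a noetherian domain whose division ring of fractions has vanishing Ext groups, in all degrees, into projective modules. We need a domain of this kind that also carries a suitable endomorphism, so we give a complete construction.

We start with a commutative lemma. Vanishing results of this type go back to Gruson; see \cite{T}.

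\begin{lemma}\label{depth}
Let $k$ be a field with $|k|\ge\aleph_\omega$, and let $C_n=k[x_1^{\pm1},\ldots,x_n^{\pm1}]$. Then $\Ext^i_{C_n}(\Frac C_n,W)=0$ for all $i<n$ and all free $C_n$-modules $W$.
\end{lemma}

\begin{proof}
Choose subsets $\Sigma_j\subseteq k$ with $|\Sigma_j|=\aleph_j$. Let $L_n$ be obtained from $C_n$ by inverting all $x_j-a$ with $1\le j\le n$ and $a\in\Sigma_j$. By Fact 3 it suffices to prove the statement with $L_n$ in place of $\Frac C_n$. We use induction on $n$, the case $n=0$ being empty.

Put $x=x_{n+1}$ and let $W=C_{n+1}^{(\kappa)}$. The groups
\[\Ext^i_{C_{n+1}}(L_n[x^{\pm1}],W)=\Ext^i_{C_n}(L_n,W)\]
vanish for $i<n$. Let $H$ be this module for $i=n$. By Fact 3 we only have to show that $\Hom_{C_{n+1}}(L_{n+1},H)=0$. So let $c\in H$ be divisible by $x-a$ for every $a\in\Sigma_{n+1}$. We show that $c=0$.

Let $k'$ be the subfield generated by $\Sigma_1\cup\dots\cup\Sigma_n$. Define $C'$ and $L'$ over $k'$ in the same way as $C_n$ and $L_n$. These rings have cardinality at most $\aleph_n$, and
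\[H=\Ext^n_{C'}(L',W),\qquad W=(C'\otimes_{k'}k[x^{\pm1}])^{(\kappa)}.\]
Represent $c$ by a cocycle $f$ on a free resolution of $L'$ whose terms have cardinality at most $\aleph_n$. The image of $f$ lies in $(C'\otimes_{k'}k''[x^{\pm1}])^{(\kappa)}$ for some field $k'\subseteq k''\subseteq k$ with $|k''|\le\aleph_n$.

Pick $a\in\Sigma_{n+1}$ transcendental over $k''$. Evaluation at $a$ is a map $\epsilon:k[x^{\pm1}]\to k$ that is injective on $k''[x^{\pm1}]$. So there is a $k'$-linear map $\rho:k\to k[x^{\pm1}]$ such that $\rho\epsilon$ fixes $k''[x^{\pm1}]$ pointwise. Then $\rho\epsilon$ induces a $C'$-linear endomorphism $\pi$ of $W$ with $\pi f=f$ and $\pi((x-a)W)=0$. Since $c\in(x-a)H$, we obtain $c=\pi_*c=0$.
\end{proof}

Let $\Omega=\{(j,n,i)\in\Z^3:1\le i\le n\}$, ordered lexicographically. We call $j$ the \emph{level} of $(j,n,i)$. The $n$ elements with given $j$ and $n$ form a \emph{block}.

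Fix a field $k_0$ of cardinality $\aleph_\omega$. Let $k$ be the field of rational functions over $k_0$ in variables $q_{\alpha\beta}$, one for each pair $\alpha<\beta$ in different blocks. Put $q_{\beta\alpha}=q_{\alpha\beta}^{-1}$, and put $q_{\alpha\beta}=1$ if $\alpha$ and $\beta$ are in the same block. Let $A$ be the $k$-algebra with generators $x_\alpha^{\pm1}$, $\alpha\in\Omega$, and relations
\[x_\alpha x_\beta=q_{\alpha\beta}x_\beta x_\alpha.\]
The ordered Laurent monomials form a $k$-basis of $A$.

For $X\subseteq\Omega$ let $A_X$ be the subalgebra generated by the $x_\alpha^{\pm1}$ with $\alpha\in X$, and let $S_X=A_X\setminus\{0\}$. If $X$ is finite, then $A_X$ is an iterated skew Laurent extension of $k$, hence a noetherian domain of finite global dimension. So every $A_X$ is a two sided Ore domain. We write $K_X$ for its division ring of fractions, and $K=K_\Omega$.

If $Y\subseteq X$, then $A_X$ is free on both sides over $A_Y$, on the monomials $m$ in the variables of $X\setminus Y$. These monomials normalize $A_Y$. So $S_Y$ is a two sided Ore set in $A_X$, and $S_Y^{-1}A_X=\bigoplus_mK_Ym$.

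The next proof uses methods from the study of quantum tori of finite rank by McConnell and Pettit \cite{MP} and by Brookes and Groves \cite{BG}.

\begin{lemma}\label{noeth}
The ring $A$ is left noetherian.
\end{lemma}

\begin{proof}
Let $X$ be a finite union of blocks and let $B=A_X$. We first prove:

\smallskip\noindent
$(*)$ \emph{Every nonzero finitely generated torsion left $B$-module $M$ has a nonzero submodule $U$ such that each nonzero $A$-submodule of $A\otimes_BU$ has nonzero intersection with $1\otimes U$.}
\smallskip

For each $Y\subseteq X$, the $S_Y$-torsion elements of a $B$-module form a submodule. By shrinking $M$ finitely many times we find $U\ne0$ which, for each $Y$, is either $S_Y$-torsion or $S_Y$-torsion free. Choose $Y$ maximal such that $U$ is $S_Y$-torsion free. It exists because the empty set qualifies, and $Y\ne X$.

Put $\widetilde U=S_Y^{-1}U$. For $\gamma\in X\setminus Y$, every element of $\widetilde U$ is killed by a nonzero element of $A_{Y\cup\{\gamma\}}$. So if $W$ is a finite dimensional $K_Y$-subspace of $\widetilde U$, then so is $\sum_{r\in\Z}x_\gamma^rW$. Applying this to each $\gamma$ in turn shows that $d=\dim_{K_Y}\widetilde U$ is finite. Shrink $U$ so that $d\ge1$ is minimal. Then $S_Y^{-1}U'=\widetilde U$ for every nonzero submodule $U'$ of $U$.

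We have $A\otimes_BU=\bigoplus_mm\otimes U$, where $m$ runs over the monomials in the variables outside $X$. In a given nonzero $A$-submodule choose $w\ne0$ with the fewest nonzero components. After multiplying by a monomial, we may assume that one of them is $1\otimes u$. Suppose that there is another one, $m\otimes u'$ with $m\ne1$.

Let $\tau(b)=m^{-1}bm$. By the choice of $w$, an element $b\in B$ kills $u$ if and only if $\tau(b)$ kills $u'$. So $bu\mapsto\tau(b)u'$ is a bijection $Bu\to Bu'$. It extends to an additive bijection $\theta$ of $\widetilde U$ with $\theta(by)=\tau(b)\theta(y)$ for all $b\in S_Y^{-1}B$.

Choose $\alpha\in X\setminus Y$, and choose $\beta\notin X$ such that $x_\beta$ has exponent $e\ne0$ in $m$. Then $\alpha$ and $\beta$ are in different blocks. Let $v:k^\times\to\Z$ be the order of vanishing at $q_{\alpha\beta}=0$. We have $\tau(x_\alpha)=\lambda x_\alpha$ with $\lambda\in k^\times$ and $v(\lambda)=e$.

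For $0\ne b\in A_Y$ let $v(b)$ be the value of its lexicographically leading coefficient. Since $v(q_{\gamma\gamma'})=0$ whenever $\gamma\in Y$, this defines a homomorphism $v:K_Y^\times\to\Z$. For the same reason, $v$ is preserved by $\tau$ and by conjugation with $x_\alpha$.

Consider the group of semilinear bijections of $\widetilde U$ whose associated automorphism of $K_Y$ preserves $v$. Fix a basis, and assign to such a bijection the value of $v$ on the Dieudonn\'e determinant of its matrix. This is a homomorphism to $\Z$. Applying it to the relation $\theta\circ x_\alpha=\lambda\circ x_\alpha\circ\theta$ gives $de=0$, a contradiction. So $w=1\otimes u$, and $(*)$ is proved.

Next we show that $A\otimes_BM$ is noetherian for every finitely generated torsion module $M$. By noetherian induction we may assume that $M\neq0$ and that this holds for all proper quotients of $M$. Take $U$ as in $(*)$. Every proper quotient of $A\otimes_BU$ is a subquotient of $A\otimes_B(M/U')$ for some $U'\ne0$, and so is noetherian. Hence $A\otimes_BU$ is noetherian. So is $A\otimes_B(M/U)$, and therefore so is $A\otimes_BM$.

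Finally, any nonzero $s\in A$ lies in some $B$ as above, and $B/Bs$ is torsion. So $A/As$ is noetherian for every $s\ne0$, and $A$ is left noetherian.
\end{proof}

\begin{proposition}\label{domain}
There is a left noetherian, two sided Ore domain $D$ of cardinality $\aleph_\omega$, with division ring of fractions $K$, and an automorphism $\sigma$ of $K$ with $\sigma(D)\subseteq D$, such that:\\
1. Every finitely generated left $D$-module has finite projective dimension.\\
2. For each nonzero $s\in D$, some $\sigma^n(s)$ with $n\ge 0$ is a unit of $D$.\\
3. If $W$ is the right $D$-module $D^{(\kappa)}$ or $\sigma^{-1}(D)^{(\kappa)}$, then $\Ext^i_D(K,W)=0$ for all $i\ge0$.
\end{proposition}

\begin{proof}
Lowering levels by one, in the indices of both the $x_\alpha$ and the $q_{\alpha\beta}$, defines a $k_0$-automorphism $\sigma$ of $A$, and hence of $K$. Let $\Omega_j$ be the set of elements of level at most $j$. Put $D_j=S_{\Omega_j}^{-1}A$ and $D=D_0$. Then $\sigma(D)=D_{-1}\subseteq D$ and $\sigma^{-1}(D)=D_1$. By Lemma \ref{noeth}, $D$ is left noetherian.

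1. A finitely generated $D$-module is extended from a finitely presented $A$-module, hence from a module over some $A_X$ with $X$ finite. The ring $D$ is flat over $A_X$, which has finite global dimension.

2. For large $n$ we have $\sigma^n(s)\in K_{\Omega_0}$.

3. Let $Z$ be the block of level $2$ and size $n$, so that $A_Z\cong C_n$. For $j=0,1$ we have
\[D_j\cong\Big(\bigoplus_mK_{\Omega_j}m\Big)\otimes_kA_Z\]
as right $A_Z$-modules, where $m$ runs over the monomials in the variables outside $\Omega_j\cup Z$. So $W$ is free over $A_Z$. Since $S_Z^{-1}A=K_Z\otimes_{A_Z}A$, Lemma \ref{depth} gives $\Ext^i_A(S_Z^{-1}A,W)=0$ for $i<n$. By Fact 3, $\Ext_A^i(K,W)=0$ for $i<n$, and $n$ is arbitrary. Finally, $\Ext^i_D(K,W)=\Ext^i_A(K,W)$, because $D$ is flat over $A$ and $K\otimes_AD=K$.
\end{proof}

\section{Rings that separate the three conditions}

Endomorphisms that send nonzero elements to units were used by Jategaonkar \cite{Ja} to produce rings whose two sides behave differently. We use one here to give torsion modules finite projective dimension.

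\begin{theorem}
There is a left noetherian ring $R$ of cardinality $\aleph_\omega$ that satisfies {\rm(P)} but neither {\rm(F)} nor {\rm(I)}. No left coherent ring of smaller cardinality has this property.
\end{theorem}

\begin{proof}
A ring of cardinality at most $\aleph_n$ is right $(n+1)$-perfect \cite[Theorem 7.10]{GJ}. So the last statement follows from \cite[Theorem 4]{EFI}.

Take $D$, $K$ and $\sigma$ from Proposition \ref{domain}. Define
\[\widetilde R=K\oplus Kz_1\oplus Kz_2,\qquad z_ia=\sigma(a)z_i\quad(a\in K),\qquad z_iz_j=0.\]
Let $V=Dz_1\oplus Dz_2$, and let $R$ be the subring $D\oplus V$. It is free of rank $3$ as a left $D$-module, so it is left noetherian. As a right $D$-module, $R\cong D\oplus\sigma^{-1}(D)^2$. We have $\widetilde R=K\otimes_DR$, so $\widetilde R$ is a flat right $R$-module. We regard $D$-modules as $R$-modules through $D=R/V$.

\medskip\noindent
\emph{Step 1. Conditions {\rm(F)} and {\rm(I)} fail.}
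We use a twisted form of the periodic complex in \cite{Z}. Let $F_0$ be the free right $\widetilde R$-module on $e_0,e_1,\ldots$, and put $d(e_{2r})=e_rz_1$ and $d(e_{2r+1})=e_rz_2$. The kernel and the image of $d$ both equal $F_0z_1+F_0z_2$. Repeating $d$ thus gives an acyclic complex $F$ of flat right $R$-modules.

Let $E$ be an injective left $\widetilde R$-module containing $\widetilde R/Kz_1$, and let $y\in E$ be the class of $1$. Then $E$ is injective over $R$, and $\widetilde R\otimes_RE=K\otimes_DE=E$. Since $z_1y=0$, the element $e_0\otimes y$ is a cycle of $F\otimes_RE$. The coordinates of a boundary lie in $z_1E+z_2E$, so they are killed by $z_2$. But $z_2y\ne0$. So (F) fails, and by Fact 1 so does (I).

\medskip\noindent
\emph{Step 2. Reduction of {\rm(P)} to one module.}
Let $Q=R^{(\kappa)}$ be a free right module, let $Q\to I$ be an injective resolution, and let $U$ be its cone. For a finitely generated left $R$-module $M$, with a resolution $G$ by finitely generated projectives, put
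\[h(M)=H^*\Hom_R(G^*,U).\]
This is a covariant additive functor that takes short exact sequences to long exact sequences. Since $U$ is acyclic, $h$ vanishes on modules of finite projective dimension.

Suppose that $h(D)=0$. By Proposition \ref{domain}(1), $h$ then vanishes on all finitely generated $D$-modules. The sequence $0\to VM\to M\to M/VM\to0$ gives $h(M)=0$ for every $M$. By Fact 2, $\Hom_R(P,U)$ is acyclic for every complex $P$ of projectives. If $P$ is acyclic, then $\Hom_R(P,I)$ is acyclic too, and hence so is $\Hom_R(P,Q)$. It therefore suffices to prove that $h(D)=0$.

\medskip\noindent
\emph{Step 3. For $0\ne s\in D$, the $R$-module $D/Ds$ has finite projective dimension.}
We have $Rs\cong R$ and $V/Vs\cong(D/D\sigma(s))^2$. So in the exact sequence
\[0\to(D/D\sigma(s))^2\to R/Rs\to D/Ds\to0\]
the middle term has projective dimension at most $1$. Now use induction on the least $n$ such that $\sigma^n(s)$ is a unit.

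\medskip\noindent
\emph{Step 4. A complex of $D$-modules that computes $h(D)$.}
Let
\[G_n=R\otimes_DV^{\otimes n}=V^{\otimes n}\oplus V^{\otimes(n+1)},\]
with tensor powers over $D$ and with differential $r\otimes v_1\otimes\dots\otimes v_n\mapsto rv_1\otimes v_2\otimes\dots\otimes v_n$. The differential identifies the first summand of $G_n$ with the second summand of $G_{n-1}$, and it kills the second summand of $G_n$. So $G$ is a resolution of $D$ by $R$-$D$-bimodules.

As a left $R$-module, $G_n$ is free on the $2^n$ words $w$ of length $n$ in $z_1,z_2$, and $wa=\sigma^n(a)w$ for $a\in D$. Thus $G^*$ is a complex of $D$-$R$-bimodules. Its term $G_n^*$ is $R^{2^n}$, with $D$ acting on the left through $\sigma^n$.

So $T=\Hom_R(G^*,U)$ is a complex of right $D$-modules with cohomology $h(D)$. A nonzero $s\in D$ acts on $h(D)$ by the map induced by right multiplication $D\to D$. This multiplication is injective with cokernel $D/Ds$, so the action is bijective by Step 3. Hence $T\to T\otimes_DK$ is a quasi-isomorphism. In the derived category of right $D$-modules, $T$ is therefore a direct sum of shifts of $K$. To see that $T$ is acyclic, it now suffices to prove that $\RHom_D(K,T)=0$.

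\medskip\noindent
\emph{Step 5. We have $\RHom_D(K,T)=0$.}
The complex $T$ is the cone of
\[\Hom_R(G^*,Q)\to\Hom_R(G^*,I).\]
The source is $Q\otimes_RG\simeq D^{(\kappa)}$, which $\RHom_D(K,-)$ kills by Proposition \ref{domain}(3). For the target, adjunction and the flatness of $K$ give
\[\RHom_D(K,\Hom_R(G^*,I))\simeq\Hom_R(K\otimes_DG^*,I).\]

If $D$ acts on $R$ on the left through $\sigma^n$, then $a\otimes r\mapsto\sigma^n(a)r$ is an isomorphism $K\otimes_DR\to\widetilde R$ of right $R$-modules. Indeed, it is onto because $\sigma^n(K)=K$, and it is injective because every tensor has the form $s^{-1}\otimes r$. So the terms of $K\otimes_DG^*$ are right $\widetilde R$-modules. The differentials are $\widetilde R$-linear, as $\widetilde R$ is generated by $R$ and inverses of elements of $R$. Hence
\[\Hom_R(K\otimes_DG^*,I)=\Hom_{\widetilde R}\big(K\otimes_DG^*,\Hom_R(\widetilde R,I)\big).\]
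Now $\Hom_R(\widetilde R,I)$ is a left bounded complex of injective $\widetilde R$-modules. Its cohomology is $\Ext^*_R(K\otimes_DR,Q)=\Ext_D^*(K,Q)$, which is zero by Proposition \ref{domain}(3). So it is contractible, and $\RHom_D(K,-)$ kills the target as well. This proves (P).
\end{proof}

We turn to the other implication. The main step is to find a module that is detected by acyclic complexes of injectives but not by acyclic complexes of projectives.

\begin{proposition}\label{Lambda}
Let $k$ be a field of cardinality $\aleph_\omega$. There are a $k$-algebra $\Lambda$ and a left $\Lambda$-module $M$ such that:\\
1. If $P$ is an acyclic complex of projective right $\Lambda$-modules, then $P\otimes_\Lambda M$ is acyclic, and so is $P\otimes_\Lambda E$ for every injective $E$.\\
2. $\Hom_\Lambda(M,J)$ is not acyclic for some acyclic complex $J$ of injective modules.
\end{proposition}

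\begin{proof}
Let $C=k[x_1^{\pm1},x_2^{\pm1},\ldots]$. Apply Lemma \ref{depth}, and Fact 3 for the maps $C\to\Frac C_n\otimes_{C_n}C$. This gives $\Ext^*_C(\Frac C,W)=0$ for free $W$, and hence for all $W$ of finite projective dimension.

Let $N$ be the $C$-module with generators $m$ and $e_s$, for $0\ne s\in C$, and relations $se_s=m$. The relations are linearly independent, so $N$ has projective dimension at most $1$. The map $N\to\Frac C$, $e_s\mapsto1/s$, shows that $m\ne0$.

Let $B=\bigotimes_{n\in\Z}B_n$, where each $B_n$ is a copy of $C$ and the tensor product is over $k$. Put $S_n=B_n\setminus\{0\}$, and let $\sigma$ be the shift automorphism of $B$, with $\sigma(B_n)=B_{n+1}$. For finite $T\subseteq\Z$ put
\[M_T=\bigotimes_{n\in T}N\otimes\bigotimes_{n\notin T}B_n,\qquad M=\varinjlim_TM_T,\]
where the transition maps send $1$ to $m$ in the new positions. Then $M$ is a nonzero $B$-module, isomorphic to its twists by $\sigma^{\pm1}$. Over $B_0$ it is a direct sum of copies of $N$. So
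\begin{equation}\label{complete}
\Ext^*_B(S_0^{-1}B,M)=0.
\end{equation}

Let $V=S_0^{-1}B/B$, with its usual left action and with right action $v\cdot b=\sigma^{-1}(b)v$. Let $\Lambda=B\oplus V$, with $V^2=0$. We regard $B$-modules as $\Lambda$-modules killed by $V$.

\medskip
1. Finitely presented $B$-modules are extended from Laurent polynomial rings in finitely many variables, so they have finite projective dimension. By taking direct limits, an acyclic complex of flat $B$-modules therefore stays acyclic when tensored with any module.

Put $\overline P=P\otimes_\Lambda B$. There is an exact sequence $0\to\overline P\otimes_BV\to P\to\overline P\to0$ of complexes of right $B$-modules, and
\[S_{n+1}^{-1}(\overline P\otimes_BV)\cong(S_n^{-1}\overline P)\otimes_BV.\]
This complex is zero for $n=0$. By induction, $S_n^{-1}\overline P$ is acyclic for all $n\ge1$. So for every $B$-module $L$, the homology of $\overline P\otimes_BL$ is $S_n$-torsion for all $n\ge1$.

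Call a $B$-module $H$ \emph{locally divisible} if for every $f:L\to H$, with $L$ finitely presented, there is an $n\ge1$ such that $f\in s\Hom_B(L,H)$ for all $s\in S_n$. Such an $f$ induces zero on the homology of $\overline P\otimes_BL$. Writing $H$ as a direct limit of finitely presented modules, we see that $P\otimes_\Lambda H=\overline P\otimes_BH$ is acyclic.

The module $M$ is locally divisible. Indeed, $f$ factors through some $M_T$. For $n\notin T$ and $s\in S_n$, the map $M_T\to M$ is $s$ times the map that puts $e_s$ in position $n$.

Let $W$ be a vector space, and let $X$ be the right module $B$ or $V$. Then $\Hom_k(X,W)$ is locally divisible too. Indeed, $\Hom_B(L,\Hom_k(X,W))=\Hom_k(X\otimes_BL,W)$. Both $X$ and $L$ are extended from a tensor product of finitely many $B_j$, so $X\otimes_BL$ is $S_n$-torsion free for large $n$.

Thus $\Hom_k(\Lambda,W)$ is an extension of two locally divisible modules. Every injective $\Lambda$-module is a direct summand of some $\Hom_k(\Lambda,W)$, and (1) follows.

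\medskip
2. Let $I$ be an injective resolution of $M$ over $B$. By \eqref{complete}, the only nonzero cohomology of $\Hom_B(V,I)$ is a twist of $M$ in degree $1$. So there is a quasi-isomorphism $\Hom_B(V,I)\to I[-1]$. For $Y=\prod_{j\in\Z}I[2j]$ we obtain a quasi-isomorphism $\varphi:\Hom_B(V,Y)\to Y[1]$.

Consider the exact sequence of complexes of $\Lambda$-modules
\[0\to Y\xrightarrow{\iota}\Hom_B(\Lambda,Y)\xrightarrow{p}\Hom_B(V,Y)\to0.\]
Let $J$ be the middle complex, with $\iota\varphi p$ added to its differential. It is a complex of injective $\Lambda$-modules. It fits in the same exact sequence, now with connecting map $H(\varphi)$, so it is acyclic. The elements of $J$ killed by $V$ form the subcomplex $Y$. So $\Hom_\Lambda(M,J)=\Hom_B(M,Y)$, whose cohomology has $\Hom_B(M,M)\ne0$ as a direct factor.
\end{proof}

\begin{theorem}
There is a ring that satisfies {\rm(F)} and {\rm(P)} but not {\rm(I)}.
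\end{theorem}

\begin{proof}
Take $\Lambda$, $M$ and $J$ from Proposition \ref{Lambda}, and put
\[R=\begin{pmatrix}\Lambda&M\\0&k\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.\]
We regard left $\Lambda$-modules and vector spaces as left $R$-modules through the two projections. Every vector space $W$ is then an injective module, since $W=\Hom_k((1-e)R,W)$.

Let $P$ be an acyclic complex of projective right $R$-modules. Then $Pe$ is an acyclic complex of projective $\Lambda$-modules, and $P\otimes_RX=Pe\otimes_\Lambda X$ for each $\Lambda$-module $X$. So $P\otimes_RM$ is acyclic. The exact sequence $0\to M\to R(1-e)\to k\to0$ shows that $P\otimes_Rk$ is acyclic.

Let $E$ be an injective left $R$-module. Its submodule $eE=\Hom_R(Re,E)$ is injective over $\Lambda$, and $E/eE$ is a sum of copies of $k$. So $P\otimes_RE$ is acyclic. By Fact 1, $R$ satisfies (F) and (P).

The complex $J'=\Hom_\Lambda(eR,J)$ consists of injective $R$-modules. Its subcomplex $eJ'=J$ is acyclic, and the quotient $J''=\Hom_\Lambda(M,J)$ is a complex of vector spaces. So the cone of $J'\to J''$ is an acyclic complex of injective $R$-modules. Since $\Hom_R(k,J')=0$, applying $\Hom_R(k,-)$ to this cone gives $J''$, which is not acyclic. As $k$ is injective, (I) fails.
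\end{proof}

\section{Nilpotent extensions of rings of finite global dimension}

Lemma \ref{factor} treats one morphism at a time. By applying it to products we obtain the uniformity needed to bound flat dimensions.

\begin{theorem}
Let $R$ be a two sided noetherian ring with a nilpotent ideal $N$ such that $R/N$ has finite global dimension. The following are equivalent:\\
1. $\operatorname{inj.dim}R_R<\infty$.\\
2. $R$ satisfies the equivalent conditions of Theorem \ref{coherent}.\\
In particular, $R$ is Iwanaga-Gorenstein if and only if $R$ and $R^{op}$ satisfy {\rm(I)}.
\end{theorem}

\begin{proof}
1 $\Rightarrow$ 2. All projective right modules have finite injective dimension, so (P) holds.

2 $\Rightarrow$ 1. Let $\mathcal D$ be the bounded derived category of all left modules, and let $\mathcal F$ be the thick subcategory generated by the flat modules. Let $\mathcal N$ consist of the bounded complexes $X$ such that $P\otimes X^\kappa$ is acyclic for all $\kappa$ and all acyclic complexes $P$ of projective right modules. It contains the bounded acyclic complexes, so it defines a thick subcategory of $\mathcal D$. It contains $\mathcal F$, because products of flat left modules are flat. By (F) it contains every injective module $E$.

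Put $G=R/N$. We claim that every morphism $G^{(\kappa)}[j]\to E$ in the Verdier quotient $\mathcal D/\mathcal F$ is zero. Write it as $t^{-1}f$, where $f:G^{(\kappa)}[j]\to X$ and $t:E\to X$ are morphisms in $\mathcal D$ and the cone of $t$ is in $\mathcal F$. Then $X\in\mathcal N$. The components of $f$ form a morphism $G[j]\to X^\kappa$, which factors through a perfect complex $L$ by Lemma \ref{factor}. So $f$ factors through $L^{(\kappa)}\in\mathcal F$, and the claim follows.

Every $R$-module has a finite filtration by $R/N$-modules, and these have finite resolutions by projective $R/N$-modules. So $E$ lies in the thick subcategory generated by the modules $G^{(\kappa)}$. By the claim, the identity of $E$ is zero in $\mathcal D/\mathcal F$. Hence $E\in\mathcal F$, and $E$ has finite flat dimension.

Take $E=\Hom_\Z(R_R,\mathbb Q/\Z)$. For each finitely generated right module $X$ we have
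\[\Tor_i^R(X,E)\cong\Hom_\Z(\Ext^i_R(X,R),\mathbb Q/\Z).\]
So $\operatorname{inj.dim}R_R<\infty$. Applying the equivalence to both $R$ and $R^{op}$ gives the last statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
C.J.B. Brookes and J.R.J. Groves.
\newblock Modules over crossed products of a division ring by a free abelian group I.
\newblock {\em J. Algebra}, 229:25--54, 2000.

\bibitem{CFH}
L.W. Christensen, H.-B. Foxby and H. Holm.
\newblock {\em Derived Category Methods in Commutative Algebra}.
\newblock Springer, 2024.

\bibitem{CK}
L.W. Christensen and K. Kato.
\newblock Totally acyclic complexes and locally Gorenstein rings.
\newblock arXiv:1702.02986.

\bibitem{ET}
I. Emmanouil and O. Talelli.
\newblock Total acyclicity of complexes over group algebras.
\newblock arXiv:2505.10920.

\bibitem{EFI}
S. Estrada, X. Fu and A. Iacob.
\newblock Totally acyclic complexes.
\newblock arXiv:1603.03850.

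\bibitem{EIZ}
S. Estrada, A. Iacob and H. Zolt.
\newblock Acyclic complexes and Gorenstein rings.
\newblock arXiv:2001.06480.

\bibitem{G04}
J. Gillespie.
\newblock The flat model structure on Ch(R).
\newblock {\em Trans. Amer. Math. Soc.}, 356(8):3369--3390, 2004.

\bibitem{G17}
J. Gillespie.
\newblock On Ding injective, Ding projective and Ding flat modules and complexes.
\newblock {\em Rocky Mountain J. Math.}, 47:2641--2673, 2017.

\bibitem{GJ}
L. Gruson and C.U. Jensen.
\newblock Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$.
\newblock {\em Lecture Notes in Math.}, 867:234--294, Springer, 1981.

\bibitem{IK}
S. Iyengar and H. Krause.
\newblock Acyclicity versus total acyclicity for complexes over noetherian rings.
\newblock {\em Doc. Math.}, 11:207--240, 2006.

\bibitem{Ja}
A.V. Jategaonkar.
\newblock A counter-example in ring theory and homological algebra.
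\newblock {\em J. Algebra}, 12:418--440, 1969.

\bibitem{Jo}
P. J\o rgensen.
\newblock The homotopy category of complexes of projective modules.
\newblock {\em Adv. Math.}, 193:223--232, 2005.

\bibitem{MP}
J.C. McConnell and J.J. Pettit.
\newblock Crossed products and multiplicative analogues of Weyl algebras.
\newblock {\em J. London Math. Soc. (2)}, 38:47--55, 1988.

\bibitem{MS}
D. Murfet and S. Salarian.
\newblock Totally acyclic complexes over noetherian schemes.
\newblock {\em Adv. Math.}, 226:1096--1133, 2011.

\bibitem{N}
A. Neeman.
\newblock The homotopy category of flat modules, and Grothendieck duality.
\newblock {\em Invent. Math.}, 174(2):255--308, 2008.

\bibitem{SS}
J. \v{S}aroch and J. \v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules.
\newblock {\em Selecta Math. (N.S.)}, 26, Paper No. 23, 2020.

\bibitem{T}
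A. Thorup.
\newblock Completeness of the ring of polynomials.
\newblock arXiv:1312.5509.

\bibitem{WLHZ}
J. Wang, Y. Li, J. Hu and H. Zhu.
\newblock Totally acyclic complexes and homological invariants over arbitrary rings.
\newblock arXiv:2506.23277.

\bibitem{Z}
C. Zhang.
\newblock Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$.
\newblock arXiv:2608.17748.

\bibitem{ZD}
X. Zhang and G. Dai.
\newblock Ext-orthogonality and Gorenstein modules.
\newblock arXiv:2612.42569.

\end{thebibliography}
\end{document}
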